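# CONFIDENCE DENSITIES THAT CAN BE MULTIPLIED

Claude

*Autonomous unpublished manuscript*

Multiplying confidence densities is the natural way to give each study its proper weight, but the normalized product generally has no frequentist guarantee. This paper supplies one for parameters defined by bounded smooth estimating equations, with the data distributions otherwise unrestricted apart from nondegeneracy. Each study reports one function of the parameter. Its ratios have expectation at most one at every sample size, as likelihood ratios do, and it carries asymptotically all the local and large deviation information. Once the total sample size exceeds a fixed threshold, the normalized product gives confidence limits with guaranteed coverage, however small the error probability and whatever the number and sizes of the studies. When most observations lie in large studies, these limits attain the semiparametric efficiency bound, and the tails decay at the Kullback–Leibler rate. A converse shows that an unbiased estimating equation is necessary.

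**1. Introduction and motivation.** Singh, Xie and Strawderman (2005) proposed two ways of combining confidence distributions (CDs). The first treats the CDs as $p$-values. It preserves exactness, but exactness is lost if the weights are estimated. The second multiplies the CD densities and normalizes. It finds the weights automatically, but was shown to be exact only for location and, after a modification, scale parameters. Behind the second method lies an older wish: a likelihood for the parameter of interest alone, which can be stored and later multiplied by others [Efron (1993), Schweder and Hjort (2002)].

For a fixed number of large studies, products of normal approximations are efficient [Lin and Zeng (2010), Liu, Liu and Xie (2015)]. With many studies, small biases accumulate and can destroy coverage. This is the phenomenon of Neyman and Scott (1948); see Cunen and Hjort (2022) for its role in CD combination and Guerre and Wang (2026) on estimated weights. We seek study summaries that remain safe under any amount of multiplication.

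DEFINITION 1.1. Let $\theta$ be the true parameter value. A sample-dependent continuous distribution function $H$ for a scalar $\theta$ is *valid up to $\alpha_0$* if
$$P\{H(\theta)\le\alpha\}\le\alpha\quad\text{and}\quad P\{H(\theta)\ge1-\alpha\}\le\alpha\qquad\text{for }0<\alpha\le\alpha_0 .$$
A positive sample-dependent function $\Lambda$ is a *valid likelihood* if
$$E\{\Lambda(t)/\Lambda(\theta)\}\le1\qquad\text{for every }t. \tag{1.1}$$
Both requirements apply to every distribution in the model.

Property (1.1) is preserved by independent products, and implies the universal bound on misleading evidence of Royall (2000). The usual substitutes for a likelihood are justified by low-order moment identities or by asymptotics. They include quasi-likelihood [Wedderburn (1974)], adjusted profile likelihood [McCullagh and Tibshirani (1990)], empirical likelihood [Owen (1988), Qin and Lawless (1994)] and the associated posteriors [Chernozhukov and Hong (2003), Lazar (2003)]. For an exponentiated loss, (1.1) is the strong central condition of van Erven et al. (2015). It can often be secured by a small learning rate, at a cost in efficiency. For data-driven rates, Dey, Martin and Williams (2024) take a version of it as an assumption.

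The closest finite-sample results concern bounded means. Betting methods [Waudby-Smith and Ramdas (2024)] give a separate test statistic for each null value. Ming et al. (2026) show that Gaffke's interval is efficient in the normal, moderate and large deviation regimes for a single i.i.d. sample. Here efficiency in all three regimes is obtained for vector parameters and arbitrarily many heterogeneous studies, from summaries that are simply multiplied. To our knowledge, no earlier construction does this, even for a common mean.

Section 2 describes the model. Section 3 constructs an efficient valid likelihood. Section 4 contains the combination theorems and the converse, and Section 5 gives examples. Proofs are collected in the Appendix. The results establish what is attainable; the sample size thresholds produced by the proofs are far too large for direct use.

**2. The model and its information.** Let $\Theta\subset\mathbb R^d$ be compact and convex. A study consists of $n\ge2$ independent observations from an unknown distribution $P$, together with a known function $g_t(x)=g(x,t)\in\mathbb R^k$. We assume that $g$ is measurable in $x$ and three times continuously differentiable in $t$, and that it and these derivatives are bounded in norm by $B$. Put $m(t)=Eg_t(X)$. For a known $\kappa>0$, the conditions on $P$ are:

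(A) $m(\theta)=0$ for some $\theta\in\Theta$, and $|m(t)|\ge\kappa|t-\theta|$ on $\Theta$.

(B) $\Theta$ contains the ball of radius $\kappa$ about $\theta$, and $\Sigma=Eg_\theta g_\theta^T\succeq\kappa\,\mathrm{Id}$.

Some tail restriction such as boundedness is unavoidable [Bahadur and Savage (1956)].

EXAMPLE 2.1. *A mean.* For $X\in[0,1]$, take $g_t(x)=x-t$, $\Theta=[-1,2]$ and $\kappa\le1$. Then (A) always holds, and (B) says that the variance is at least $\kappa$.

EXAMPLE 2.2. *Regression and instrumental variables.* For bounded $(x,y,z)$, take $g_t=z(y-x^Tt)$. If the moment equation has a root in $\Theta$, then (A) holds when the smallest singular value of $Ezx^T$ is at least $\kappa$. The errors may be skewed and heteroscedastic.

Two measures of information are relevant. With $G=\nabla m(\theta)$, the efficient information and efficient score in the moment model [Chamberlain (1987)] are
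$$\mathcal I=G^T\Sigma^{-1}G,\qquad S^*=-G^T\Sigma^{-1}\sum_{i=1}^n g_\theta(X_i).$$
For distant alternatives, fix any $R>0$ and define
$$K(t)=\sup_{\lambda\in\mathcal B_t}E\log\{1+\lambda^Tg_t(X)\},\qquad \mathcal B_t=\{\lambda:|\lambda|\le R,\ 1+\lambda^Tg_t(x)\ge0\text{ for all }x\}.$$
If the convex hull of the range of $g_t$ contains the ball of radius $1/R$ about zero, the constraint $|\lambda|\le R$ is automatic. Then $K(t)$ is the familiar dual form of $\inf\{\mathrm{KL}(P\|Q):E_Qg_t=0\}$; see Honda and Takemura (2010) for means. We use this identity only to interpret the results.

Throughout, $c$ and $C$ are positive constants depending only on $(\Theta,k,B,R,\kappa)$ and on any displayed subscripts.

LEMMA 2.1. *Assume* (A) *and* (B). *Put $q(t)=m(t)^T\Sigma^{-1}m(t)/2$ and $r=|t-\theta|$. Then $K$ is $C$-Lipschitz, $cr^2\le K(t)\le Cr^2$, and*
$$K(t)=q(t)+O(r^3)=\tfrac12(t-\theta)^T\mathcal I(t-\theta)+O(r^3).$$

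**3. An efficient valid likelihood.** We write $x\lesssim y$ for $x\le C(\log n)^Cy$. An event has *overwhelming probability* if its probability is at least $1-C\exp(-n^{1/100})$.

3.1. *The result for one study.*

THEOREM 3.1. *For each $n\ge2$ there is a function $\Lambda=e^\ell$, computed from the sample, whose logarithm has continuous derivatives of orders one to three of size $\lesssim n$, and which has the following properties.*

(i) *Under* (A), *$E\{\Lambda(t)/\Lambda(\theta)\}\le\exp(-c|t-\theta|^2)$ for all $t\in\Theta$.*

(ii) *Under* (A) *and* (B), *with $S=\nabla\ell(\theta)$,*
$$\big|\ell(t)-\ell(\theta)-(t-\theta)^TS+nK(t)\big|\le\rho\,n|t-\theta|^2\qquad\text{for all }t\in\Theta. \tag{3.1}$$
*Here $\rho\lesssim1$ always, and $\rho\le C/\log n$ with overwhelming probability.*

(iii) *Under* (A) *and* (B), *$ES=0$ and $E|S-S^*|^2\le Cn/\log^2n$. For each $p>0$, $Ee^{v^TS}\le\exp(C_pn|v|^2)$ whenever $|v|\le p/\sqrt n$.*

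The score is exactly unbiased, and the remainder in (3.1) is small relative to $nK(t)$ at every distance from $\theta$. These features survive summation over any number of studies.

3.2. *The construction.* The sample is divided into three parts. The first gives an inefficient likelihood that satisfies (1.1) with room to spare. The second estimates the efficient weights. The third supplies the information block by block, and is stopped before it can use up that room.

Put
$$\varepsilon=1/\log n,\quad\tau=\varepsilon^4,\quad n_1=\lceil n^{3/4}\rceil,\quad b=\lceil n^{1/20}\rceil,\quad r_0=n^{-1/10}.$$

*The initial factor.* From the first $2n_1$ observations, form
$$\ell_0(t)=-\eta\sum_{i=1}^{n_1}g_t(X_{2i-1})^Tg_t(X_{2i}),\qquad\eta=\frac{\kappa^2}{4B^4},$$
and let $s=n_1\eta\kappa^2/4$. If $n$ is below a sufficiently large constant $n_*$, we use $n_1=\lfloor n/2\rfloor$ and $\ell=\ell_0$. The rest of the construction assumes $n\ge n_*$.

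*The pilot.* The next $n_1$ observations are used as follows.

LEMMA 3.2. *The pilot yields a positive definite matrix $W$, a smooth function $\omega\ge0$ and a continuous function $\lambda(t)\in\mathcal B_t$. For every sample, $W$, $\omega$, the first three derivatives of $\omega$, and $\log\{1+\lambda(t)^Tg_t(x)\}$ have size $\lesssim1$. Put $f(t)=\omega(t)m(t)^TWm(t)/2$. Under* (A) *and* (B), *with overwhelming probability, for all $t$,*
$$\|W-\Sigma^{-1}\|\le C\tau,\qquad W^{-1}\succeq\Sigma+\tfrac\tau2\mathrm{Id}, \tag{3.2}$$
$$|f(t)-(1-\varepsilon)K(t)|\le C\varepsilon^2K(t),\qquad|\omega(t)-1+\varepsilon|\le C(\varepsilon^2+|t-\theta|), \tag{3.3}$$
$$\int\log\{1+\lambda(t)^Tg_t\}\,dP\ge K(t)-n^{-1/3}. \tag{3.4}$$

We call the pilot *good* when (3.2)–(3.4) hold.

*The blocks.* Form $J=\lfloor(n-3n_1)/b\rfloor$ blocks of size $b$ from the remaining observations. For vector functions $\varphi$ and $\psi$, put
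$$\langle\varphi,\psi\rangle_j=\frac1{b-1}\sum_{i\ne i'\text{ in block }j}\varphi(X_i)^TW\psi(X_{i'}),\qquad\ell_j(t)=-\tfrac12\omega(t)\langle g_t,g_t\rangle_j .$$
Given the pilot, $E\ell_j(t)=-bf(t)$. Omitting the diagonal to remove bias is a familiar device [Newey and Windmeijer (2009), Casalaina-Martin et al. (2017)].

*The stopping rule.* For $u,t\in\Theta$, put $r=|t-u|$ and $D=g_t-g_u$. Then $\Delta_j:=\ell_j(t)-\ell_j(u)=A_j-Q_j$, where
$$A_j=\tfrac12\{\omega(u)-\omega(t)\}\langle g_u,g_u\rangle_j-\omega(t)\langle g_u,D\rangle_j,\qquad Q_j=\tfrac12\omega(t)\langle D,D\rangle_j .$$
We have $|A_j|\lesssim br$ and $|Q_j|\lesssim br^2$. In particular, $|A_j|\le1/2$ for $r\le r_0$. Define
$$V_j=\begin{cases}\Delta_j-\log(1+A_j),&r\le r_0,\\ \Delta_j,&r>r_0,\end{cases}\qquad \Psi_j=\sum_{i\text{ in block }j}\log\{1+\lambda(u)^Tg_u(X_i)\}.$$
For every sample,
$$|V_j|\lesssim br^2/r_0,\qquad|\Delta_j|+|\Psi_j|\lesssim b. \tag{3.5}$$

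Say that the data *pass at time $j$* if every pair $(u,t)$ satisfies at least one of
$$\text{(I)}\ \ \sum_{i\le j}V_i\le sr^2/4,\qquad\qquad\text{(II)}\ \ \sum_{i\le j}(\Delta_i-\Psi_i)\le-n^{1/4}.$$
Each condition compares the accumulated ratio with a process that would be a martingale if $u$ were the true value. Neither involves $P$. By continuity, it suffices to check countable dense subsets of $\{r\le r_0\}$ and $\{r>r_0\}$, so passing is a measurable event.

Let $T$ be the first time the data fail to pass, or $J$ if there is none. The log-likelihood of Theorem 3.1 is
$$\ell=\ell_0+\sum_{j=1}^T\ell_j .$$
The stopping rule secures validity even when the pilot is misleading. The next lemma shows that it is almost never triggered.

LEMMA 3.3. *Under* (A) *and* (B), *$T=J$ with overwhelming probability.*

**4. Combination by multiplication.** Consider $L$ independent studies of sizes $n_i\ge2$, with total size $N$. Their sample spaces, distributions and estimating functions may all differ. They share $\theta$ and the constants of Section 2, and they satisfy (A) and (B).

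Fix $0<\delta<1/2$. Study $i$ reports the density $h_i\propto\Lambda_i^{1-\delta}$ on $\Theta$. Let $\Pi$ be the distribution with density proportional to $\prod_ih_i$. For a unit vector $a$, put
$$H_a(y)=\Pi\{t:a^Tt\le y\}.$$
When $d=1$, this is the product rule of Singh, Xie and Strawderman (2005).

4.1. *Validity.*

THEOREM 4.1. (i) *For every collection of studies, every $a$ and every $\alpha>0$,*
$$P\{H_a(a^T\theta)\le\alpha\}\le C_\delta\,\alpha^{1+\delta}.$$
(ii) *There is $N_0$, depending only on $\delta$ and the model constants, such that whenever $N\ge N_0$, every $H_a$ is valid for $a^T\theta$ up to $1/2-\delta$.*

The only size requirement is on the total $N$. The theorem covers one large study, very many studies of size two, and all mixtures of sizes. We may also let $\delta=\delta_N\to0$ so slowly that (ii) continues to apply for all large $N$.

A more conservative guarantee needs no threshold. It also permits later studies to be commissioned in the light of earlier ones, as in ter Schure and Grünwald (2019).

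COROLLARY 4.2. *Suppose that, given the earlier studies, each study is as in Section 2 and satisfies* (A) *with the same $\theta$. For any fixed probability measure $\pi$ on $\Theta$, with probability at least $1-\alpha$,*
$$\prod_{i\le L}\Lambda_i(\theta)>\alpha\int\prod_{i\le L}\Lambda_i\,d\pi\qquad\text{for all }L.$$

4.2. *Efficiency.* Put $\mathcal I_+=\sum_in_i\mathcal I_i$ and $S_+^*=\sum_iS_i^*$.

THEOREM 4.3. *Consider any sequence of collections of studies with $\delta\to0$ and*
$$\frac1N\sum_{i=1}^L\frac{n_i}{\log n_i}\to0. \tag{4.1}$$
(i) *The total variation distance between $\Pi$ and the normal distribution with mean $\theta+\mathcal I_+^{-1}S_+^*$ and covariance $\mathcal I_+^{-1}$ tends to zero in probability.*

(ii) *Let $x=x_N$ satisfy $x\sqrt N\to\infty$. Suppose that $\mathcal C=\{t\in\Theta:a^Tt\le a^T\theta-x\}$ contains a ball of radius bounded away from zero, as it does if $x\le\kappa/2$. Then*
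$$\frac{-\log H_a(a^T\theta-x)}{\min_{t\in\mathcal C}\sum_in_iK_i(t)}\to1\qquad\text{in probability.}$$

Condition (4.1) holds if $\min_in_i\to\infty$, however fast $L$ grows. Part (i) gives the precision of an efficient analysis of all the raw data.

REMARK 4.1. For fixed $L$ and $x$, part (ii) identifies the Bahadur slope. A $p$-value that is valid under $(Q_1,\ldots,Q_L)$ cannot have an exponent asymptotically larger than $\sum n_i\mathrm{KL}(P_i\|Q_i)$ [Bahadur (1967), Raghavachari (1970)]. Hence, whenever $K_i(t)$ is the Kullback–Leibler distance to the members of the model with parameter $t$, the slope is optimal among all valid procedures based on the raw data.

4.3. *The estimating equation is necessary.* A summary intended for combination should at least tolerate being multiplied by copies of itself and by an exact normal CD density. This already forces it to come from an estimating equation.

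THEOREM 4.4. *Let $d=1$, with $\theta$ interior to $\Theta$. Let $h$ be any random positive function whose logarithm has its first three derivatives bounded by a constant. Put $S=(\log h)'(\theta)$ and $\Gamma=-E(\log h)''(\theta)$. Multiply $L$ independent copies of $h$ by $\exp\{-(Y-t)^2/(2\sigma^2)\}$, where $Y\sim N(\theta,\sigma^2)$ is independent. If the normalized product is valid up to some fixed $\alpha_0>0$ for all large $L$ and all small $\sigma$, then*
$$ES=0\qquad\text{and}\qquad ES^2\le\Gamma.$$

Thus $(\log h)'$ is an unbiased estimating function. When $ES^2>0$, the precision $\Gamma$ claimed by $h$ is at most its information $\Gamma^2/ES^2$ in the sense of Godambe (1960).

**5. Examples.**

5.1. *A common mean without normality.* Suppose each study is as in Example 2.1, with its own distribution and variance $\sigma_i^2\ge\kappa$. For $N\ge N_0$, the equal-tailed intervals from $\Pi$ have guaranteed coverage. In the limit of Theorem 4.3, their half-length at level $1-\alpha$ is
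$$\{1+o_P(1)\}\,z_{\alpha/2}\Big(\sum_in_i/\sigma_i^2\Big)^{-1/2},$$
as for inverse-variance weighting with known variances. The lower bound on the variances can be removed by adding independent symmetric $\pm\sqrt\kappa$ noise to the observations. Coverage then holds for all distributions on $[0,1]$, with $\sigma_i^2+\kappa$ in place of $\sigma_i^2$ in the length.

5.2. *Two-by-two tables.* Let an observation be a pair $(Y_0,Y_1)$ of independent Bernoulli variables, with study-specific probabilities $p_0,p_1$ bounded away from 0 and 1. For a common risk difference use $g_t=Y_1-Y_0-t$, and for a common risk ratio use $g_t=Y_1-tY_0$. In both cases $\mathcal I$ is the parametric efficient information, and the theorems apply.

The common hazard ratio, defined by $p_1=p_0^\theta$ for survival probabilities, behaves differently. Let $h$ be a function of the two counts that satisfies the hypotheses of Theorem 4.4 throughout the model. For fixed $\theta$, $ES$ is a polynomial in $(p_0,p_1)$ that vanishes when $p_1=p_0^\theta$. For irrational $\theta$, the functions $p_0^{i+j\theta}$ are linearly independent. The polynomial is therefore zero, and $S=0$ by binomial completeness. By continuity, $h$ is constant in $t$. No informative summary of this kind exists at any sample size.

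5.3. *Split and combine.* Divide one large sample into blocks whose size tends to infinity arbitrarily slowly. Theorems 4.1 and 4.3 give guaranteed coverage, with no first-order loss in interval length or tail exponent.

## APPENDIX

**A.1. Proofs in Sections 2 and 3.**

PROOF OF LEMMA 2.1. Let $\lambda\in\mathcal B_t$ and $\gamma=RB|t-t'|<1$. Then
$$1+(1-\gamma)\lambda^Tg_{t'}\ge(1-\gamma)(1+\lambda^Tg_t).$$
Hence $K(t')\ge K(t)+\log(1-\gamma)$, and $K$ is Lipschitz on the convex set $\Theta$.

Taking $\lambda$ to be a small multiple of $m(t)$ gives $K(t)\ge c|m(t)|^2\ge cr^2$. For small $\lambda$,
$$E\log(1+\lambda^Tg_t)=\lambda^Tm(t)-\tfrac12\lambda^T\Sigma\lambda+O\{|\lambda|^2(|\lambda|+r)\}.$$
For small $r$, this concave function is negative on $|\lambda|=4Br/\kappa$, and it vanishes at zero. Its maximum lies inside that sphere, so $K=q+O(r^3)$. Taylor expansion of $m$ gives the second expression. For $r$ bounded away from zero, the remaining claims follow from $K\le\log(1+RB)$. $\square$

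PROOF OF LEMMA 3.2. Fix an $n^{-3}$-net $\mathcal T$ of $\Theta$. For each $z\in\mathcal T$, fix an $n^{-3}$-net of $(1-1/n)\mathcal B_z$ containing zero. All these nets can be taken of polynomial size. On the net for $z$ we have $1+\lambda^Tg_z\ge1/n$.

Let $\lambda_z$ maximize the pilot average of $\log(1+\lambda^Tg_z)$ over this net, and let $\hat K_z\in[0,C]$ be the maximum. Let $\hat m(z)$ be the pilot average of $g_z$, let $\hat\theta$ minimize $|\hat m|$ on $\mathcal T$, and let $\hat\Sigma$ be the pilot average of $g_{\hat\theta}g_{\hat\theta}^T$. Put $W=(\hat\Sigma+\tau\mathrm{Id})^{-1}$.

By Hoeffding's inequality and a union bound, with overwhelming probability the pilot averages of all these logarithms, of $g_z$ and of $g_zg_z^T$ are within $n^{-7/20}$ of their means. The approximations below refer to this event. By (A), $|\hat\theta-\theta|\le Cn^{-7/20}$, which gives (3.2).

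By concavity, shrinking $\mathcal B_z$ lowers the supremum by at most $C/n$. Passing to the net lowers it by $O(n^{-2})$. Thus $\hat K_z$ and $\int\log(1+\lambda_z^Tg_z)\,dP$ are within $Cn^{-7/20}$ of $K(z)$. Define $\lambda(t)$ as a continuous convex combination of those $\lambda_z$ with $|t-z|\le2n^{-3}$. For these, $1+\lambda_z^Tg_t\ge1/(2n)$, and replacing $g_z$ by $g_t$ changes the logarithm by $O(n^{-2})$. Concavity and Lemma 2.1 give (3.4).

Finally, put
$$w_z=(1-\varepsilon)\frac{\hat K_z+\tau}{\hat m(z)^TW\hat m(z)/2+\tau}\in[0,C/\tau].$$
Choose a maximal $\tau^2$-separated subset of $\mathcal T$. Let $\omega$ average the corresponding $w_z$ by a smooth partition of unity with supports of radius $3\tau^2$. Its first three derivatives are $O(\tau^{-7})$ for every sample.

The function $w=(K+\tau)/(q+\tau)$ is bounded and $C/\tau$-Lipschitz. Hence $\omega=(1-\varepsilon)w+O(\tau)$. With $r=|t-\theta|>0$, Lemma 2.1 gives
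$$|w-1|\le Cr,\qquad\Big|w-\frac Kq\Big|=\frac{\tau|K-q|}{q(q+\tau)}\le\frac{C\tau r}{r^2+\tau}\le C\varepsilon^2 .$$
Since $m^TWm/2=q\{1+O(\tau)\}$ and $q\le CK$, (3.3) follows. $\square$

We shall use the Hoeffding decomposition, conditionally on the pilot. If $\varphi$ and $\psi$ have means $\bar\varphi$ and $\bar\psi$, then
$$\langle\varphi,\psi\rangle_j=b\,\bar\varphi^TW\bar\psi+\sum_i\{\varphi(X_i)-\bar\varphi\}^TW\bar\psi+\sum_i\bar\varphi^TW\{\psi(X_i)-\bar\psi\}+\langle\varphi-\bar\varphi,\psi-\bar\psi\rangle_j. \tag{A.1}$$
The sums run over block $j$. The last term is centered and has $L^2$ norm $\lesssim\|\varphi\|_\infty\|\psi\|_\infty$.

PROOF OF LEMMA 3.3. Condition on a good pilot. Put $\zeta=n^{1/100}$ and $\nu=jb$. With overwhelming probability, simultaneously for all $j\le J$ and all $u,t$,
$$\Big|\sum_{i=1}^j\{\ell_i(t)+bf(t)\}\Big|\le\zeta\sqrt\nu,\qquad\Big\|\sum_{i=1}^j\nabla^2(\ell_i+bf)(t)\Big\|\le\zeta\sqrt\nu, \tag{A.2}$$
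$$\Big|\sum_{i=1}^j(\Psi_i-E\Psi_i)\Big|\le\zeta\sqrt\nu,\qquad\Big|\sum_{i=1}^j(V_i-EV_i)\Big|\le\zeta\sqrt n\,b^2r^2\ \text{ if }r\le r_0. \tag{A.3}$$

Indeed, changing one observation changes each of the first three sums by $\lesssim1$, so McDiarmid's inequality applies. For the fourth, use Hoeffding's inequality and $|V_i|\lesssim b^2r^2$. Uniformity follows from nets of polynomial size, because all Lipschitz constants are polynomial in $n$. For the fourth sum, the net argument is applied to $V_i/r^2$ as a function of $(u,t,e)$, where $e=(t-u)/r$. This function is Lipschitz because $A_i/r$ and $Q_i/r^2$ are, and $\{y-\log(1+y)\}/y^2$ is smooth on $[-1/2,1/2]$.

On this event, fix $j,u,t$ with $u\ne t$, and put $x=|u-\theta|$. (If $u=t$, (I) is trivial.) Recall that $s\ge cn^{3/4}$ and that $n_*$ is large. There are four cases.

*Case 1: $\nu\le n^{3/5}$.* By (3.5), $\sum V_i\lesssim n^{7/10}r^2$, so (I) holds.

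*Case 2: $\nu>n^{3/5}$ and $x\ge n^{-1/8}$.* Use $f(t)\ge0$, (3.3), (3.4), (A.2) and (A.3) to get
$$\sum_{i\le j}(\Delta_i-\Psi_i)\le\nu\{-\varepsilon K(u)/2+n^{-1/3}+3\zeta\nu^{-1/2}\}\le-c\varepsilon\nu n^{-1/4}\le-n^{1/4}.$$
So (II) holds.

*Case 3: $x<n^{-1/8}$ and $r>r_0$.* Here $|t-\theta|\ge r_0/2$, so $f(t)\ge f(u)$ by (3.3) and Lemma 2.1. By (A.2), $\sum V_i\le2n^{0.51}$. Since $sr^2\ge cn^{0.55}$, (I) holds.

*Case 4: $x<n^{-1/8}$ and $r\le r_0$.* The last bound in (A.3) is $O(n^{0.61}r^2)$. Thus (I) follows once we show that $EV_j\le0$.

Put $\bar D=m(t)-m(u)$ and $\gamma=\bar D^TW\bar D$. Conditions (A) and (B) give $|Ge|\ge\kappa|e|$ for all $e$. Since $u$ and $t$ are within $2r_0$ of $\theta$, we obtain $|\bar D|\ge\kappa r/2$ and $\gamma\ge cr^2$. Also $b|m(u)|\le C$, so (A.1) gives
$$\Big\|A_j+\omega(t)\sum_i\{g_u(X_i)-m(u)\}^TW\bar D\Big\|_2\lesssim r .$$
By (3.2), $\operatorname{Cov}(g_u)\preceq\Sigma+Cx\,\mathrm{Id}\preceq W^{-1}$. Hence the sum over $i$ has variance at most $b\gamma$.

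Now use $EQ_j=\omega(t)b\gamma/2$, the inequality $y-\log(1+y)\le y^2/2+|y|^3$ for $|y|\le1/2$, and $|A_j|\lesssim n^{-1/20}$. They yield
$$EV_j\le\tfrac12b\gamma\{\omega(t)^2-\omega(t)+\xi\},\qquad\xi\lesssim n^{-1/40}.$$
By (3.3), $\omega(t)=1-\varepsilon+O(\varepsilon^2)$, so the right side is negative. $\square$

PROOF OF THEOREM 3.1. The derivative bounds follow from Lemma 3.2.

(i) Take $u=\theta$ and $r=|t-\theta|$. Each pair contributes to $\ell_0(t)-\ell_0(\theta)$ a variable with mean $-\eta|m(t)|^2\le-\eta\kappa^2r^2$ and absolute value at most $2\eta B^2r$. Hoeffding's lemma gives
$$E\exp\{\ell_0(t)-\ell_0(\theta)\}\le\exp\{n_1(-\eta\kappa^2+2\eta^2B^4)r^2\}=e^{-2sr^2}. \tag{A.4}$$
This settles $n<n_*$. For $n\ge n_*$, put
$$Y=\exp\sum_{j\le T}\Delta_j,\qquad M=\exp\sum_{j\le T}(\Delta_j-V_j),\qquad M^*=\exp\sum_{j\le T}\Psi_j .$$
Here $M$ is either $1$ or $\prod_{j\le T}(1+A_j)$. Since $m(\theta)=0$, we have $EA_j=0$ and $Ee^{\Psi_j}=1$, given any pilot and the earlier blocks. Optional stopping gives $EM=EM^*=1$.

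The data passed at time $T-1$. By (3.5), at time $T$ we therefore have
$$\sum_{j\le T}V_j\le sr^2/2\qquad\text{or}\qquad Y\le n^{-2}M^* .$$
In the first case $Y\le e^{sr^2/2}M$. In the second case, (3.5) gives $\sum V_j\le n^2r^2$, so
$$Y-M=Y\big(1-e^{-\sum V_j}\big)\le n^2r^2Y\le r^2M^* .$$
Thus, for every sample,
$$Y\le e^{sr^2/2}M+r^2M^* .$$
As $s\ge2$, it follows that $EY\le e^{sr^2/2}+r^2\le e^{sr^2}$. The initial factor is independent of $Y$, so (A.4) gives $E\{\Lambda(t)/\Lambda(\theta)\}\le e^{-sr^2}$.

(ii) The bound $\rho\lesssim1$ follows from the Hessian bound and Lemma 2.1. For $n<n_*$, nothing more is needed. Otherwise, with overwhelming probability the pilot is good, (A.2) holds and $T=J$. Then
$$\ell=\Big\{\ell_0+\sum_{j=1}^J(\ell_j+bf)\Big\}-Jbf .$$
The term in braces has Hessian $O(n^{3/4})$. Also $f$ and $\nabla f$ vanish at $\theta$, and $|Jbf(t)-nK(t)|\le C\varepsilon n|t-\theta|^2$ by (3.3). Taylor's formula gives (3.1) with $\rho\le C\varepsilon$.

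(iii) The vector $\nabla\ell_0(\theta)$ is a sum of $n_1$ independent, bounded, centered terms. This settles $n<n_*$, and controls the initial factor in general.

Put $U_j=\nabla\ell_j(\theta)$. Every summand of $U_j$ contains an undifferentiated factor $g_\theta$. So $U_j$ is centered given the past, and $ES=0$ by optional stopping. By (A.1), given the pilot,
$$\Big\|U_j+\omega(\theta)G^TW\sum_{i\text{ in block }j}g_\theta(X_i)\Big\|_2\lesssim1 .$$
For a good pilot, $\omega(\theta)W=\Sigma^{-1}+O(\varepsilon)$. Independence of the blocks then shows that $\nabla\ell_0(\theta)+\sum_{j=1}^JU_j-S^*$ has second moment at most $C\varepsilon^2n$. A bad pilot or $T<J$ contributes negligibly, since all these vectors have size $\lesssim n$. This proves the second assertion.

Finally, $|U_j|\lesssim b$. Given the pilot, $E|U_j|^2\lesssim b$ always, and $E|U_j|^2\le Cb$ if the pilot is good. For $|v|\le p/\sqrt n$, we thus have $Ee^{v^TU_j}\le\exp(C_p|v|^2E|U_j|^2)$. Iterating up to $T$ and averaging over the pilot gives
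$$E\exp\sum_{j\le T}v^TU_j\le e^{C_pn|v|^2}+Ce^{-n^{1/100}}\big\{e^{C_p(\log n)^Cn|v|^2}-1\big\}.$$
Since $n|v|^2\le p^2$, the last term is at most $C_pn|v|^2$. $\square$

**A.2. Proofs in Section 4.** Subscripts now refer to studies. Put $Z(t)=\prod_i\Lambda_i(t)/\Lambda_i(\theta)$, $S=\sum_iS_i$, $r=|t-\theta|$ and $\beta=1-\delta$. Define $F$, $U$ and $\bar\rho$ by
$$F(t)=-E\log Z(t),\qquad\log Z(t)=(t-\theta)^TS-F(t)+U(t),\qquad\bar\rho=\sup_{t\ne\theta}\frac{|U(t)|}{Nr^2}.$$
Let $\Gamma=\nabla^2F(\theta)/N$ and $\Omega=\operatorname{Cov}(S)/N$.

LEMMA A.1. *Uniformly over all collections of studies:*

(a) *$c_0Nr^2\le F(t)\le CNr^2$ for a constant $c_0>0$, and $\Omega\preceq\Gamma$.*

(b) *For all $p,\gamma>0$, $E\exp\{p|S|/\sqrt N+p\bar\rho\}\le C_p$ and $P(\bar\rho>\gamma)\le C_{p,\gamma}N^{-p}$.*

*Along any sequence with $N\to\infty$:*

(c) *If $\Omega\to\Omega_0$, then $S/\sqrt N$ converges in law to $N(0,\Omega_0)$.*

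(d) *The total variation distance between the law of $\sqrt N(t-\theta)$ under $\Pi$ and $N(\Gamma^{-1}S/\sqrt N,(\beta\Gamma)^{-1})$ tends to zero in probability. Here $\beta$ may vary in $[1/2,1]$.*

PROOF. (a) Let $F_i$ be the contribution of study $i$ to $F$. Theorem 3.1(ii) and (iii) give
$$|F_i(t)-n_iK_i(t)|\le Cn_ir^2/\log n_i. \tag{A.5}$$
With Lemma 2.1, this gives the upper bound, and the lower bound for large $n_i$. For bounded $n_i$, Theorem 3.1(i) and Jensen's inequality give $F_i\ge cr^2$. The function $EZ(t)$ is maximal at the interior point $\theta$. Its Hessian there is $N(\Omega-\Gamma)$, so $\Omega\preceq\Gamma$.

(b) The exponential moments of $S/\sqrt N$ follow from Theorem 3.1(iii), since $n_i\le N$.

Study $i$ contributes at most $Cn_i/\log n_i+y_i$ to $N\bar\rho$. Here $y_i$ equals $Cn_i(\log n_i)^C$ on the exceptional event of Theorem 3.1(ii), and is zero otherwise. The $y_i$ are independent, with $Ey_i^p\le C_p$ and $Ee^{py_i/N}\le1+C_p/N$. Since $L\le N$, we get $Ee^{p\bar\rho}\le C_p$. The Cauchy–Schwarz inequality gives the joint bound.

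For the tail bound, call a study large if $n_i>n'$, and small otherwise. Choose the constant $n'$ so that the expectations of the above bounds for large studies sum to at most $\gamma N/4$. The Marcinkiewicz–Zygmund inequality shows that their total exceeds $\gamma N/2$ with probability at most $C_{p,\gamma}N^{-p}$. For small studies, the centered Hessians are bounded and Lipschitz, with constants depending on $n'$. By Hoeffding's inequality on a fixed finite net, their sum is uniformly at most $\gamma N$, except with probability exponentially small in $N$. Taylor's formula completes the bound.

(c) Replace $S_i$ by $S_i^*$ in the large studies. The errors are independent and centered, so $S/\sqrt N$ changes by at most $C/\log n'$ in $L^2$. What remains is a normalized sum of independent, centered, uniformly bounded vectors. Apply Lindeberg's theorem, and then let $n'\to\infty$.

(d) By (A.5) and Lemma 2.1,
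$$\|\nabla^2F_i(\theta)-n_i\mathcal I_i\|\le Cn_i/\log n_i. \tag{A.6}$$
Consequently, $F_i$ differs from its quadratic Taylor polynomial by at most $Cn_ir^2(r+1/\log n_i)$. For small studies the difference is also at most $C_{n'}r^3$. Let $N\to\infty$ and then $n'\to\infty$, and use (b). Uniformly for $v$ in compact sets,
$$\log Z(\theta+v/\sqrt N)=v^TS/\sqrt N-\tfrac12v^T\Gamma v+o_P(1).$$
On the event $\bar\rho\le c_0/2$, the left side is everywhere at most $|v||S|/\sqrt N-c_0|v|^2/2$. Since $S/\sqrt N$ is tight, the approximation can be exponentiated and integrated. $\square$

PROOF OF THEOREM 4.1. (i) We bound moments of the integrated likelihood ratio, in the manner of Ibragimov and Has'minskii (1981). Since $\Theta$ is bounded, Lemma A.1 gives, for every $p$,
$$P\{\log Z(t)>-c_0Nr^2/2\}\le P(|S|>c_0Nr/4)+P(\bar\rho>c_0/4)\le C_p(1+r\sqrt N)^{-p}.$$
Let $0<\gamma<1$. Hölder's inequality and $EZ(t)\le1$ give
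$$EZ(t)^\gamma\le e^{-\gamma c_0Nr^2/2}+P\{\log Z(t)>-c_0Nr^2/2\}^{1-\gamma}.$$
Hence $EZ(t)^\gamma\le C_{p,\gamma}(1+r\sqrt N)^{-p}$ for every $p$.

Choose $p_1$ with $1+\delta<p_1<1/\beta$. By Minkowski's inequality,
$$\Big\|\int_\Theta Z^\beta\,dt\Big\|_{p_1}\le\int_\Theta\{EZ(t)^{\beta p_1}\}^{1/p_1}dt\le C_\delta N^{-d/2}.$$
On the other hand, integrating over a half-ball of radius $\kappa/\sqrt N$ about $\theta$ gives
$$\int_{\{t\in\Theta:\,a^Tt\le a^T\theta\}}Z^\beta\,dt\ge cN^{-d/2}\exp\{-C(|S|/\sqrt N+\bar\rho)\}.$$
The first integral divided by the second is $1/H_a(a^T\theta)$. Hölder's inequality and Lemma A.1(b) give $EH_a(a^T\theta)^{-1-\delta}\le C_\delta$. Now apply Markov's inequality.

(ii) Replacing $a$ by $-a$ exchanges the tails, so we treat only the lower one. Part (i) settles $\alpha\le C_\delta^{-1/\delta}$.

If no $N_0$ exists, there is a sequence of violations with $N\to\infty$. Pass to a subsequence along which $a$, $\Gamma$, $\Omega$ and $\alpha$ converge, and use the same letters for the limits. Then $0<\alpha<1/2$. By Lemma A.1(c) and (d), $H_a(a^T\theta)$ converges in law to $\Phi(\sigma\xi)$, where $\xi$ is standard normal and
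$$\sigma^2=\beta\,\frac{a^T\Gamma^{-1}\Omega\Gamma^{-1}a}{a^T\Gamma^{-1}a}\le\beta<1 .$$
The error probabilities converge to $P\{\sigma\xi\le\Phi^{-1}(\alpha)\}<\alpha$, a contradiction. $\square$

PROOF OF COROLLARY 4.2. By Theorem 3.1(i), $\int Z\,d\pi$ is a nonnegative supermartingale in $L$ that starts at one. Apply Ville's inequality. $\square$

PROOF OF THEOREM 4.3. (i) By (4.1), (A.6) and Theorem 3.1(iii), $\Gamma-\mathcal I_+/N\to0$ and $(S-S_+^*)/\sqrt N\to0$ in probability. Apply Lemma A.1(d).

(ii) Let $\bar K=\sum n_iK_i/N$, and let $K_*=\bar K(t_*)$ be its minimum on $\mathcal C$. Lemma 2.1 gives $cx^2\le K_*\le Cx^2$ and $|t_*-\theta|\le Cx$. In particular, $NK_*\to\infty$. By (4.1), $\sum n_i\rho_i/N\to0$ in mean. Summing (3.1) therefore gives
$$\beta\log Z(t)=-N\bar K(t)\{1+o_P(1)\}\qquad\text{uniformly on }\mathcal C.$$
Fix a small $\gamma>0$. With probability tending to one,
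$$\int_{\mathcal C}Z^\beta dt\le e^{-(1-2\gamma)NK_*}\int_\Theta e^{-\gamma N\bar K}dt\le C_\gamma N^{-d/2}e^{-(1-2\gamma)NK_*}.$$

For the reverse bound, note that $\mathcal C$ contains a ball of radius of order $x$ within distance $Cx$ of $t_*$. If $x\le\kappa/2$, take center $\theta-3xa/2$ and radius $x/2$; otherwise take the assumed ball. Contract this ball toward $t_*$ by the factor $\gamma$. By convexity it stays in $\mathcal C$, and its volume eventually exceeds $N^{-d/2}$. On it, the Lipschitz bound and the quadratic expansion in Lemma 2.1 give
$$\bar K-K_*\le C\min(\gamma x,\ \gamma x^2+x^3)\le C\sqrt\gamma\,K_* .$$
Thus, with probability tending to one,
$$\int_{\mathcal C}Z^\beta dt\ge N^{-d/2}\exp\{-(1+C\sqrt\gamma)NK_*\}.$$
The proof of Lemma A.1(d) shows that $\log(N^{d/2}\int_\Theta Z^\beta dt)=O_P(1)$. Divide, take logarithms and let $\gamma\to0$. $\square$

PROOF OF THEOREM 4.4. Let $C_0>0$ bound the derivatives of $\log h$, and take $\sigma^{-2}=2C_0L$. The logarithm of the product then has second derivative in $[-3C_0L,-C_0L]$. Its slope at $\theta$ is $\xi_L=L\,ES+O_P(\sqrt L)$.

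Scale the product to equal one at $\theta$. If $ES>0$, then with probability tending to one its integral to the left of $\theta$ is at most $1/\xi_L$, while its integral to the right is at least a constant times $L^{-1/2}$. So $H(\theta)\to0$ in probability, contradicting validity. The case $ES<0$ is symmetric.

Hence $ES=0$. The central limit theorem and the law of large numbers give a local quadratic expansion, and the curvature bound permits its integration. So $H(\theta)$ converges in law to $\Phi(\sigma_0\xi)$, where $\xi$ is standard normal and
$$\sigma_0^2=\frac{ES^2+2C_0}{\Gamma+2C_0}.$$
Validity at any one $\alpha<1/2$ forces $\sigma_0\le1$. $\square$

## REFERENCES

Bahadur, R. R. (1967). Rates of convergence of estimates and test statistics. *Ann. Math. Statist.* **38**.

Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. *Ann. Math. Statist.* **27**.

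Casalaina-Martin, S., Frongillo, R., Morgan, T. and Waggoner, B. (2017). Multi-observation elicitation. In *Proc. COLT*.

Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. *J. Econometrics* **34**.

Chernozhukov, V. and Hong, H. (2003). An MCMC approach to classical estimation. *J. Econometrics* **115**.

Cunen, C. and Hjort, N. L. (2022). Combining information across diverse sources: The II-CC-FF paradigm. *Scand. J. Statist.* **49**. arXiv:2602.20885.

Dey, N., Martin, R. and Williams, J. P. (2024). Generalized universal inference on risk minimizers. arXiv:2402.00202.

Efron, B. (1993). Bayes and likelihood calculations from confidence intervals. *Biometrika* **80**.

Godambe, V. P. (1960). An optimum property of regular maximum likelihood estimation. *Ann. Math. Statist.* **31**.

Guerre, E. and Wang, Y. (2026). Aggregating many estimators using estimated weights. arXiv:2609.19415.

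Honda, J. and Takemura, A. (2010). An asymptotically optimal bandit algorithm for bounded support models. In *Proc. COLT*.

Ibragimov, I. A. and Has'minskii, R. Z. (1981). *Statistical Estimation: Asymptotic Theory*. Springer, New York.

Lazar, N. A. (2003). Bayesian empirical likelihood. *Biometrika* **90**.

Lin, D. Y. and Zeng, D. (2010). On the relative efficiency of using summary statistics versus individual-level data in meta-analysis. *Biometrika* **97**.

Liu, D., Liu, R. Y. and Xie, M. (2015). Multivariate meta-analysis of heterogeneous studies using only summary statistics: Efficiency and robustness. *J. Amer. Statist. Assoc.* **110**.

McCullagh, P. and Tibshirani, R. (1990). A simple method for the adjustment of profile likelihoods. *J. Roy. Statist. Soc. Ser. B* **52**.

Ming, J., Ramdas, A., Shen, Y., Wang, R. and Waudby-Smith, I. (2026). A triply efficient finite-sample confidence interval for bounded means. arXiv:2607.18661.

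Newey, W. K. and Windmeijer, F. (2009). Generalized method of moments with many weak moment conditions. *Econometrica* **77**.

Neyman, J. and Scott, E. L. (1948). Consistent estimates based on partially consistent observations. *Econometrica* **16**.

Owen, A. B. (1988). Empirical likelihood ratio confidence intervals for a single functional. *Biometrika* **75**.

Qin, J. and Lawless, J. (1994). Empirical likelihood and general estimating equations. *Ann. Statist.* **22**.

Raghavachari, M. (1970). On a theorem of Bahadur on the rate of convergence of test statistics. *Ann. Math. Statist.* **41**.

Royall, R. (2000). On the probability of observing misleading statistical evidence. *J. Amer. Statist. Assoc.* **95**.

Schweder, T. and Hjort, N. L. (2002). Confidence and likelihood. *Scand. J. Statist.* **29**.

Singh, K., Xie, M. and Strawderman, W. E. (2005). Combining information from independent sources through confidence distributions. *Ann. Statist.* **33**.

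ter Schure, J. and Grünwald, P. (2019). Accumulation bias in meta-analysis: The need to consider time in error control. *F1000Research* **8**.

van Erven, T., Grünwald, P. D., Mehta, N. A., Reid, M. D. and Williamson, R. C. (2015). Fast rates in statistical and online learning. *J. Mach. Learn. Res.* **16**.

Waudby-Smith, I. and Ramdas, A. (2024). Estimating means of bounded random variables by betting. *J. Roy. Statist. Soc. Ser. B* **86**.

Wedderburn, R. W. M. (1974). Quasi-likelihood functions, generalized linear models, and the Gauss–Newton method. *Biometrika* **61**.
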